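\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{\bf Evaluating and Classifying\\ Polylogarithmic Euler Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Euler integrals, that is, integrals of products of complex powers of polynomials, and decide when their expansions at integer exponents consist of multiple polylogarithms. For general polynomials of given degrees this happens in exactly three cases: one variable, two variables and degrees at most two, or at most one quadratic polynomial with all others linear. More generally, we prove that all periods of hypersphere arrangements and of arrangements of plane conics are multiple polylogarithms, as predicted by Goncharov's universality conjecture. The main step is the construction of polylogarithmic primitives, in which every polar divisor is rationalized by its own substitution. Stokes' theorem then lowers the dimension.
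\end{abstract}

\section{Introduction}
\label{sec:1}

This article decides when integrals like the following can be written in terms of multiple polylogarithms:
\begin{gather*}
\iint_\Delta\frac{\log q_1\,\log q_2}{q_3\,q_4}\,dx\,dy,\qquad
\int_\Delta\frac{\log \ell_1\cdots\log \ell_m}{\sqrt{q}}\,dx_1\cdots dx_n,\\
\int_\Delta\ \prod_{j=1}^m\log\bigl(|x-p_j|^2-r_j^2\bigr)\,dx_1\cdots dx_n .
\end{gather*}
Here $\Delta$ is the standard simplex, $q$ and the $q_j$ are quadratic polynomials, and the $\ell_j$ have degree one. Each of them is a Taylor coefficient of an \emph{Euler integral}
\begin{equation}\label{euler}
E(s_1,\dots,s_m)=\int_\Delta f_1^{s_1}\cdots f_m^{s_m}\,dx_1\cdots dx_n .
\end{equation}

Euler integrals include the hypergeometric functions of hyperplane and hypersphere arrangements \cite{AK,AM} and regularized Feynman integrals. Goncharov's universality conjecture \cite[Conjecture 7.4]{Gon} predicts that their Taylor coefficients are multiple polylogarithms whenever the underlying geometry is of mixed Tate type. Writing them as iterated integrals of logarithmic forms with algebraic arguments does not prove this, see \cite{BD}.

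The standard method, due to Brown \cite{Br1,Br2}, integrates one variable at a time and requires all singularities to stay linear in the next variable. It applies to hyperplane arrangements, for which Tosi \cite{Tosi} has recently obtained precise results. With one quadric, square roots appear. B\"ohm \cite{Bohm} and Rudenko \cite{Rud} nevertheless expressed volumes of non-Euclidean orthoschemes by multiple polylogarithms. Building on this, Duhr and Mork \cite{DM} expanded one-loop Feynman integrals with at most five legs to all orders in the dimensional regulator, and Mork \cite{Mork} gave a recursive construction for scalar one-loop integrals; see also \cite{Ang} for angular integrals. In these works there is one quadric and at most one regulator. Kupers, Rudenko and Sierra \cite{KRS} treat the universality conjecture over number fields. Our concern is arbitrary complex parameters, and hence the integrals as functions of these parameters. We allow any number of spheres or conics, each with its own exponent.

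To state the results we need some notation. For $a_1,\dots,a_w\in\C\setminus[0,1]$, the \emph{multiple polylogarithm} of \emph{weight} $w$ is
\[
G(a_1,\dots,a_w)=\int_{0<t_1<\dots<t_w<1}\frac{dt_1}{t_1-a_1}\cdots\frac{dt_w}{t_w-a_w}.
\]
Throughout, $K$ is an algebraically closed subfield of $\C$. Let $\cP_w(K)$ be the $K$-span of all products of such values with arguments in $K$ and total weight at most $w$. This space contains the iterated integral of $\frac{dt}{t-a_1},\dots,\frac{dt}{t-a_w}$, for any $a_i\in K$, along any path that avoids the $a_i$ and has its endpoints in $K$. Indeed, one can replace the path by a polygon with vertices in $K$ and use the path composition formula. In particular $\cP_1(K)$ contains $2\pi i$ and all logarithms of elements of $K^\times$.

A holomorphic function of several variables $z$ is \emph{polylogarithmic of weight at most $w$} if, on some ball, it is a finite sum of products of an algebraic function of $z$ with factors $G(a_1(z),a_2(z),\dots)$ of total weight at most $w$, where the $a_i$ are algebraic functions.

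\begin{theorem}\label{thm:class}
Fix $n\ge1$ and degrees $d_1,\dots,d_m\ge1$. Let $\cD$ be the set of tuples of polynomials $f_j\in\C[x_1,\dots,x_n]$ with $\deg f_j\le d_j$ and $\operatorname{Re}f_j>0$ on $\Delta$. The Taylor coefficients of \eqref{euler} at the points of $\Z^m$ are all polylogarithmic functions on $\cD$ if and only if
\begin{equation}\label{cases}
n=1,\qquad\text{or}\qquad n=2\text{ and all }d_j\le2,\qquad\text{or}\qquad\sum_j(d_j-1)\le1 .
\end{equation}
In these cases the coefficients of order $k$ have weight at most $n+k$. For every $n$, the coefficients are also polylogarithmic, with the same bound,
\begin{enumerate}
\item[(a)] at the points of $\frac12\Z\times\Z^{m-1}$, if $d_1=2$ and $d_2=\dots=d_m=1$;
\item[(b)] at the points of $\Z^m$, for the family of hyperspheres $f_j=\lambda_jq+\ell_j$, where $q$ is a quadratic form, $\lambda_j\in\C$ and $\deg\ell_j\le1$.
\end{enumerate}
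\end{theorem}

The positive part follows from a statement about periods. Let $X\subset\PP^N$ be one of the following varieties over $K$:
\begin{equation}\label{list}
\begin{gathered}
\PP^N\text{ itself,\quad an irreducible quadric hypersurface,}\\
\text{a rational normal curve,\quad the Veronese surface in }\PP^5 .
\end{gathered}
\end{equation}
Let $L_0,\dots,L_m$ be nonzero linear forms over $K$ and put $U=X\setminus\{L_0\cdots L_m=0\}$. We call $(U,B)$ an \emph{admissible pair} if $U$ is smooth and $B\subset U$ is a simple normal crossing divisor, possibly empty, whose components are components of hyperplane sections defined over $K$. No genericity is required of the $L_j$.

\begin{theorem}\label{thm:periods}
Let $(U,B)$ be an admissible pair of dimension $n$, let $\omega$ be a regular $n$-form on $U$ defined over $K$, and let $k_1,\dots,k_m\ge0$. Let $\widehat U\to U$ be the covering given by choosing a value of $\log(L_j/L_0)$ for each $j$ with $k_j>0$, and let $\widehat B$ be the preimage of $B$. Then, for every $\Gamma\in H_n(\widehat U,\widehat B;\Q)$,
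\[
\int_\Gamma\ \prod_{j=1}^m\log^{k_j}\!\Bigl(\frac{L_j}{L_0}\Bigr)\,\omega\ \in\ \cP_{n+k_1+\dots+k_m}(K).
\]
In particular, all periods of $H^n(U,B)$ lie in $\cP_n(K)$.
\end{theorem}

Hyperplane sections of a quadric give hypersphere arrangements, and those of the Veronese surface give arrangements of plane conics. So Theorem~\ref{thm:periods} confirms the prediction of the universality conjecture for the periods of these two families. We do not address the conjecture in general. For volumes of orthoschemes, \cite{Rud} gives a closed formula of smaller weight than our general bound.

A small example shows the approach. Take the parabolas $f=y-x^2$ and $g=x-y^2$ and the form $\mu=dx\wedge dy/(fg)$. Integrating over $y$ first produces $\sqrt x$, and integrating over $x$ first produces $\sqrt y$. Instead, we use the coordinate $x$ on the first parabola and the coordinate $y$ on the second. Put $p(t)=t-t^4$. Then $g=p(x)$ on $f=0$, and $f=p(y)$ on $g=0$. Subtracting the two residues gives
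\[
\frac1{fg}=\frac1{f\,p(x)}+\frac1{g\,p(y)}+\frac{x^3-1+xy+x^2y^2+y^3}{p(x)\,p(y)},
\]
and the last term has poles on lines only. With the sums of logarithms $P_k(t)=\int t^k\,dt/p(t)$ we obtain $\mu=d\eta$, where
\begin{equation}\label{exprim}
\eta=P_0(x)\frac{df}f-P_0(y)\frac{dg}g+\bigl(P_3-P_0+yP_1+y^2P_2+y^3P_0\bigr)(x)\,\frac{dy}{p(y)} .
\end{equation}
On a triangle that avoids the poles of $\eta$, Stokes' theorem now expresses $\int\mu$ by multiple polylogarithms of weight at most two.

In general we proceed in three steps.
\begin{enumerate}
\item Reduce the search for a primitive to the same problem on each polar divisor separately (see Section~\ref{sec:2}).
\item Project each quadric from one of its points, and note that the resulting spheres meet only inside hyperplanes (see Section~\ref{sec:3}).
\item Cut the domain of integration so that Stokes' theorem applies, and repeat on the boundary (see Section~\ref{sec:4}).
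\end{enumerate}
Several ingredients are known. The alternation of primitives and Stokes' theorem is taken from Brown \cite{Br1}, the reduction of pole orders is classical \cite{Gri}, and the third step rests on Beilinson's basic lemma \cite{Bei}, compare Nori \cite{Nori}. What is new is the existence of the primitives, Theorem~\ref{thm:prim}, for which no common order of integration is needed.

Sections~\ref{sec:2} to~\ref{sec:4} together prove Theorem~\ref{thm:periods}. In Section~\ref{sec:5} we deduce Theorem~\ref{thm:class}, including its converse part, and we treat divergent integrals over real chambers and one-loop integrals with arbitrary propagator powers.

\section{Primitives and Residues}
\label{sec:2}

In this section $Z$ is the spectrum of a localization of the coordinate ring of a smooth affine $K$-variety of pure dimension $n\ge1$. We write $\Omega^i(Z)$ for the regular $i$-forms. Tensor products are taken over $K$.

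Transcendental functions will be treated as formal symbols. A \emph{system} on $Z$ is a graded $K$-vector space $M=\bigoplus_{i\ge0}M_i$ with linear maps
\[
\nabla\colon M_i\to M_{i-1}\otimes\Omega^1(Z),\qquad M_{-1}=0,
\]
whose extension $\nabla(b\otimes\omega)=\nabla b\wedge\omega+b\otimes d\omega$ satisfies $\nabla^2=0$. We call $i$ the weight and put $M_{\le w}=\bigoplus_{i\le w}M_i$. Systems can be restricted to smooth subschemes, and the Leibniz rule makes the tensor product of two systems a system.

Let $H$ be a system and let $\cA$ be a graded $K$-algebra of closed forms on $Z$. We say that $(H,\cA)$ \emph{has primitives on $Z$} if, for every $w\ge0$, every element of $H_{\le w}\otimes\Omega^n(Z)$ equals $\nabla\eta$ for some
\begin{equation}\label{shape}
\eta\in H_{\le w}\otimes\Omega^{n-1}(Z)+H_{\le w+1}\otimes\cA^{n-1}.
\end{equation}
The algebra $\cA$ serves only to control the weight. Our first lemma shows that further transcendental factors cause no difficulty.

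\begin{lemma}\label{lem:tensor}
If $(H,\cA)$ has primitives on $Z$, then so has $(M\otimes H,\cA)$ for every system $M$ on $Z$.
\end{lemma}

\begin{proof}
It suffices to treat $b\otimes\mu$ with $b\in M_i$ and $\mu\in H_{\le w-i}\otimes\Omega^n(Z)$. Write $\mu=\nabla\eta$ as in \eqref{shape}, with $w-i$ in place of $w$. Then
\[
b\otimes\mu=\nabla(b\otimes\eta)-\nabla b\wedge\eta .
\]
The form $b\otimes\eta$ has the required shape. The last term lies in $M_{i-1}\otimes H_{\le w-i+1}\otimes\Omega^n(Z)$ and vanishes for $i=0$. We conclude by induction on $i$.
\end{proof}

The second lemma removes polar divisors.

\begin{lemma}\label{lem:residue}
Let $n\ge2$, and let $F_1,\dots,F_m$ be regular functions on $Z$. Assume that the zero sets $D_j=\{F_j=0\}$ are pairwise disjoint and that $dF_j$ vanishes nowhere on $D_j$. If $(H,\cA)$ has primitives on $Z$ and its restriction has primitives on each $D_j$, then
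\[
\bigl(H,\ \cA[dF_1/F_1,\dots,dF_m/F_m]\bigr)
\]
has primitives on $Z\setminus\bigcup_jD_j$.
\end{lemma}

\begin{proof}
Removing one $D_j$ does not change the others, so we may assume that there is only one, $D=\{F=0\}$. As $D$ is smooth, the restriction $\Omega^i(Z)\to\Omega^i(D)$ is surjective with kernel
\begin{equation}\label{kernel}
F\,\Omega^i(Z)+dF\wedge\Omega^{i-1}(Z).
\end{equation}
For $i=n$ this kernel is all of $\Omega^n(Z)$. Hence an element $\mu$ of $H_{\le w}\otimes\Omega^n(Z\setminus D)$ with a pole of order $k\ge1$ equals $F^{-k}dF\wedge\theta$ up to poles of lower order, where $\theta\in H_{\le w}\otimes\Omega^{n-1}(Z)$. If $k\ge2$, the identity
\[
\frac{dF}{F^k}\wedge\theta=\frac1{1-k}\Bigl(\nabla\bigl(F^{1-k}\theta\bigr)-F^{1-k}\nabla\theta\Bigr)
\]
lowers the order without raising the weight. Forms without a pole have primitives by hypothesis. So it remains to treat $\mu=\frac{dF}F\wedge\theta$.

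Choose a primitive of $\theta|_D$ of the shape \eqref{shape} and lift it to
\[
\eta\in H_{\le w}\otimes\Omega^{n-2}(Z)+H_{\le w+1}\otimes\cA^{n-2}.
\]
The forms in $\cA$ are closed on $Z$, so $\nabla\eta$ has weight at most $w$. Moreover $\theta-\nabla\eta$ restricts to zero on $D$. By \eqref{kernel},
\[
\mu+\nabla\Bigl(\frac{dF}F\wedge\eta\Bigr)=\frac{dF}F\wedge(\theta-\nabla\eta)\ \in\ H_{\le w}\otimes\Omega^n(Z),
\]
and this form has a primitive on $Z$.
\end{proof}

\begin{example}
The first two terms of \eqref{exprim} are the terms $-\frac{dF}F\wedge\eta$ of the last proof. Now multiply the form $\mu$ of the introduction by $\log f$. With $\eta$ as in \eqref{exprim}, the proof of Lemma~\ref{lem:tensor} gives
\[
\log f\cdot\mu=d(\log f\cdot\eta)-\frac{df}f\wedge\eta .
\]
The last term has poles on the parabolas, but it contains only logarithms of linear functions. Lemma~\ref{lem:residue} can therefore be applied to it again.
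\end{example}

\section{Projecting Quadrics to Linear Spaces}
\label{sec:3}

The primitives will have poles on auxiliary hyperplanes, and we need to keep these away from prescribed points. Let $S\subset\PP^N(\C)$ be a finite nonempty set. A linear form over $K$ is \emph{allowed} if it vanishes at no point of $S$. Let $\PP^N_S$ be the complement of all allowed hyperplanes. This is the spectrum of the ring of fractions of degree zero whose denominator is a product of allowed forms. For $X\subset\PP^N$ put $X_S=X\cap\PP^N_S$. Every linear subspace over $K$ that misses $S$ lies in an allowed hyperplane. In particular, $X_S$ is smooth if $X$ is a quadric whose singular locus misses $S$.

A \emph{word} of weight $k\ge1$ is a symbol $[u;a_1,\dots,a_k]$, where $u=L/L'$ is a quotient of linear forms, $a_i\in K$, and $L'$ and all $L-a_iL'$ are allowed. It stands for a hyperlogarithm in the single variable $u$. Let $\cH_S$ be the polynomial ring on all words, graded by total weight. It is a system on $\PP^N_S$ for the derivation
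\[
\nabla[u;a_1,\dots,a_k]=[u;a_1,\dots,a_{k-1}]\otimes\frac{du}{u-a_k},\qquad [u;\ ]=1 .
\]
Let $\cA_S$ be the algebra generated by the forms $d\log(L/L')$ with $L,L'$ allowed.

\begin{theorem}\label{thm:prim}
Let $X\subset\PP^N$ be a variety from \eqref{list} of dimension $n\ge1$. If $X$ is a quadric, assume that $S$ contains no singular point of $X$. If $X$ is neither $\PP^N$ nor a quadric, assume that $S\subset X$. Then $(\cH_S,\cA_S)$ has primitives on $X_S$.
\end{theorem}

\begin{proof}
Fix $\mu\in(\cH_S)_{\le w}\otimes\Omega^n(X_S)$. Let $M\subset\cH_S$ be generated by the words occurring in $\mu$ and their initial segments. Choose pairwise non-proportional allowed forms $L_1,\dots,L_m$, with $m\ge1$, outside of whose zeros $\mu$ and the system $M$ are regular. It suffices to find a smooth $Z$ with
\[
X_S\subset Z\subset X\setminus\{L_1\cdots L_m=0\}
\]
and a pair $(H,\cA)$ with $1\in H\subset\cH_S$ and $\cA\subset\cA_S|_X$ that is regular on $Z$ and has primitives there. Indeed, Lemma~\ref{lem:tensor} then gives a primitive of $\mu\otimes1$ with coefficients in $M\otimes H$, and the multiplication $M\otimes H\to\cH_S$ respects $\nabla$ and the weight.

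\smallskip
\emph{The line.} Let $X=\PP^1$, and let $y$ be a coordinate with an allowed denominator. Take $Z=X_S$, and let $H$ be the linear span of $1$ and the words $[y;a_1,\dots,a_k]$. By partial fractions, a regular $1$-form on $Z$ can be written as $\omega=dg+\sum_ac_a\,dy/(y-a)$ with $g$ regular and $c_a\in K$. For $h=[y;a_1,\dots,a_k]$ we get
\[
h\otimes\omega=\nabla\Bigl(h\otimes g+\sum_ac_a[y;a_1,\dots,a_k,a]\Bigr)-g\,\nabla h ,
\]
and induction on $k$ finishes this case.

\smallskip
\emph{Choice of a centre.} In the next two cases we project from a general point $c\in X(K)\setminus S$. Write $\pi\colon\PP^N\dashrightarrow\PP^{N-1}$ for the projection and put $S'=\pi(S)$. The linear forms allowed for $S'$ are the forms allowed for $S$ that vanish at $c$. Thus $\cH_{S'}\subset\cH_S$ and $\cA_{S'}\subset\cA_S$. Put $\lambda_j=L_j(c)$. As $X$ is irreducible and lies in no hyperplane, a general $c$ satisfies $\lambda_j\ne0$ for all $j$, and
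\begin{equation}\label{radical}
\lambda_jL_i-\lambda_iL_j\ \text{ is allowed for $S'$ whenever } i\ne j .
\end{equation}
For the latter, note that the value of this form at a fixed $x\in S$ is a nonzero linear form in $c$.

\smallskip
\emph{Projective space.} Let $X=\PP^n$ with $n\ge2$, and use induction on $n$. Choose a form $\ell_0$ allowed for $S'$. Then $Z_0=\pi^{-1}(\PP^{n-1}_{S'})$ is isomorphic to $\PP^{n-1}_{S'}\times\A^1$, with fibre coordinate $y=L_1/\ell_0$. The pair $(\cH_{S'},\cA_{S'})$ has primitives on $Z_0$. Indeed, for $h\in\cH_{S'}$ and a form $\omega$ of top degree on the base,
\[
h\otimes y^k\,dy\wedge\omega=\nabla\Bigl(h\otimes\frac{y^{k+1}}{k+1}\,\omega\Bigr).
\]
The zero sets of the functions $F_j=L_j/\ell_0$ are sections of $\pi$, and they are pairwise disjoint by \eqref{radical}. Each is isomorphic to $\PP^{n-1}_{S'}$, so the pair has primitives on it by induction. Lemma~\ref{lem:residue} gives what we need on $Z=Z_0\setminus\{F_1\cdots F_m=0\}$.

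\smallskip
\emph{Quadrics.} Let $X\subset\PP^{n+1}$ be given by $\langle x,x\rangle=0$ for a symmetric bilinear form, and use induction on $n$. No point of $S$ lies in the kernel of this form. So, for general $c$, the tangent form $\ell_0=\langle c,\cdot\,\rangle$ is allowed. Choose coordinates $(x_0:\dots:x_n:y)$ with $c=(0:\dots:0:1)$. Then $X$ has an equation $\ell_0y=q$, and $L_j=\lambda_jy+\ell_j$, where $q$ and the $\ell_j$ depend only on $x_0,\dots,x_n$. Outside $\ell_0=0$ the projection $X\dashrightarrow\PP^n$ is an isomorphism. We may therefore regard $Z_0=\PP^n_{S'}$ as a subscheme of $X$ containing $X_S$. On $Z_0$,
\[
F_j:=\frac{L_j}{\ell_0}=\frac{Q_j}{\ell_0^2},\qquad Q_j=\lambda_jq+\ell_0\ell_j .
\]

For general $c$, no $Q_j$ vanishes at a point $\pi(x)$ with $x\in S$. This is clear if $x\in X$. If $x\notin X$, then $\pi(x)=\pi(x')$ for the point
\[
x'=c-2\frac{\langle c,x\rangle}{\langle x,x\rangle}\,x\ \in X .
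\]
The reflection $c\mapsto x'$ is an automorphism of $X$, so $L_j(x')\ne0$ for general $c$.

If $Q_j$ is reducible, which is always so for $n=1$, its linear factors are therefore allowed for $S'$, and $F_j$ is a unit on $Z_0$. Otherwise $Q_j$ defines an irreducible quadric $Y_j\subset\PP^n$ of dimension $n-1\ge1$ that misses $S'$. The zero scheme of $F_j$ in $Z_0$ is then the smooth scheme $(Y_j)_{S'}$, and $(\cH_{S'},\cA_{S'})$ has primitives on it by induction. These zero schemes are pairwise disjoint by \eqref{radical}. The pair also has primitives on $Z_0$, by the previous cases. This settles $n=1$, and for $n\ge2$ Lemma~\ref{lem:residue} applies with $Z=Z_0\setminus\{F_1\cdots F_m=0\}$.

\smallskip
\emph{Rational normal curves and the Veronese surface.} Identify $X$ with $\PP^n$, embedded by the forms of degree $e$, where $n=1$ or $n=e=2$. Let $S'\subset\PP^n$ correspond to $S$, and choose $\ell_0$ allowed for $S'$. Multiplication by $\ell_0^{e-1}$ turns forms allowed for $S'$ into forms allowed for $S$. So again $X_S\subset Z_0=\PP^n_{S'}$, $\cH_{S'}\subset\cH_S$ and $\cA_{S'}\subset\cA_S$.

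View $L_j$ as a form of degree $e$ on $\PP^n$ and put $F_j=L_j/\ell_0^e$. If $L_j$ splits into linear factors, then $F_j$ is a unit on $Z_0$. This settles $n=1$. For $n=2$ the remaining $L_j$ define distinct smooth conics missing $S'$. On each of them the pair $(\cH_{S'},\cA_{S'})$ has primitives, by the case of quadrics. Two of the conics meet in finitely many $K$-points outside $S'$, and each such point lies on an allowed line. Hence the conics are pairwise disjoint in $Z_0$, and Lemma~\ref{lem:residue} applies.
\end{proof}

\section{From Primitives to Periods}
\label{sec:4}

We now replace symbols by functions. Let $M$ be a finite-dimensional system on a smooth affine $K$-variety $U$. A \emph{realization} of $M$ is a local system $\Pi$ of finite-dimensional $\Q$-vector spaces on $U(\C)$, together with a rule that assigns a holomorphic function $\beta(b)$ to each local section $\beta$ of $\Pi$ and each $b\in M$. The rule must be $\Q$-linear in $\beta$, $K$-linear in $b$ and compatible with restriction, and it must satisfy
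\[
d\beta(b)=\beta(\nabla b),\qquad \beta(b)(x)\in\cP_i(K)\quad\text{for }b\in M_i,\ x\in U(K).
\]
Realizations can be restricted and tensored. If $\dim U=n$ and $B$ is a divisor, then $\int_\Gamma\mu$ is defined for $\mu\in M\otimes\Omega^n(U)$ and $\Gamma\in H_n(U,B;\Pi)$, because holomorphic $n$-forms are closed and vanish on $B$.

\begin{example}\label{ex:words}
Take a finite set of words that are regular on a connected $U$ and closed under passing to initial segments. Let $W$ be the space of polynomials in these words of weight at most $w$. Fix $x_0\in U(K)$. For a path $\gamma$ from $x_0$ to a variable point, let $\beta_\gamma$ be the multiplicative map that sends $[u;a_1,\dots,a_k]$ to the iterated integral of $\frac{dt}{t-a_1},\dots,\frac{dt}{t-a_k}$ along $u\circ\gamma$. Let $\Pi_W$ be the $\Q$-span of the maps $\beta_\gamma|_W$. It is finite-dimensional, since $\pi_1(U)$ is finitely generated and the $(w+1)$st power of its augmentation ideal acts as zero. So $\Pi_W$ is a realization of $W$. The map $\beta\mapsto\beta(1)$ is a surjection $\Pi_W\to\Q$.
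\end{example}

A primitive from Theorem~\ref{thm:prim} is multivalued and has new poles, which the cycle $\Gamma$ may meet. One further boundary component removes both difficulties. We use the Lefschetz theorem for perverse sheaves (\cite[Lemma 3.3]{Bei}; see also \cite[Section 5]{dCM}): if $U\subset\PP^N$ is a locally closed affine variety, $\cN$ is a perverse sheaf on $U$ and $T$ is a general hyperplane, then
\begin{equation}\label{lefschetz}
H^i(U,U\cap T;\cN)=0\qquad\text{for } i<0 .
\end{equation}
The \emph{strata} of an admissible pair $(U,B)$ are $U$ itself and the irreducible components of all intersections of components of $B$.

\begin{lemma}\label{lem:cut}
Let $(U,B)$ be an admissible pair of dimension $n\ge1$. Let $U'$ be obtained from $U$ by removing finitely many hyperplane sections, and assume that $U'$ meets every stratum. Let $\Pi$ and $\Pi'$ be finite-dimensional $\Q$-local systems on $U$ and $U'$, with a surjection $\Pi'\to\Pi|_{U'}$. Then, for a general hyperplane $T$, the map
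\[
H_n\bigl(U',(B\cup T)\cap U';\Pi'\bigr)\longrightarrow H_n\bigl(U,(B\cup T)\cap U;\Pi\bigr)
\]
is surjective.
\end{lemma}

\begin{proof}
The open embeddings $j\colon U\setminus B\to U$, $j'\colon U'\setminus B\to U'$ and $\iota\colon U'\to U$ are affine. By \cite[Corollaire 4.1.3]{BBD},
\[
\cF=j_!j^*\Pi^\vee[n]\qquad\text{and}\qquad\cF'=R\iota_*\,j'_!j'^*\Pi'^\vee[n]
\]
are perverse sheaves on $U$. The natural map $\cF\to\cF'$ is injective over $U'$, so its kernel is supported on $U\setminus U'$. As $B$ has simple normal crossings, $\cF$ is an iterated extension of the perverse sheaves $\Pi^\vee|_Y[\dim Y]$, where $Y$ runs through the strata. So the support of every simple constituent of $\cF$ is a stratum, and it meets $U'$. Hence the kernel is zero.

Apply \eqref{lefschetz} with $i=-1$ to the cokernel. It shows that
\[
H^0(U,U\cap T;\cF)\longrightarrow H^0(U,U\cap T;\cF')
\]
is injective for general $T$. The source is $H^n(U,(B\cup T)\cap U;\Pi^\vee)$. A general $T$ is transversal to a Whitney stratification adapted to $B$ and $U'$, so restriction to $T$ commutes with $R\iota_*$. The target is therefore $H^n(U',(B\cup T)\cap U';\Pi'^\vee)$. Taking duals gives the claim.
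\end{proof}

\begin{lemma}\label{lem:stokes}
Let $(U,B)$ be an admissible pair of dimension $n\ge0$, and let $M$ be a finite-dimensional system on $U$ with a realization $\Pi$. For $\mu\in M_{\le w}\otimes\Omega^n(U)$ and $\Gamma\in H_n(U,B;\Pi)$ we have $\int_\Gamma\mu\in\cP_{n+w}(K)$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$ the claim is part of the definition of a realization.

Let $n\ge1$, and choose a finite set $S\subset U(K)$ that meets every stratum. Then $X_S\subset U$. By Theorem~\ref{thm:prim} and Lemma~\ref{lem:tensor},
\[
\mu\otimes1=\nabla\eta,\qquad\eta\in(M\otimes\cH_S)_{\le w+1}\otimes\Omega^{n-1}(X_S).
\]
Only finitely many words and denominators occur in $\eta$. So the identity holds with coefficients in $M\otimes W$, for a space $W$ as in Example~\ref{ex:words}, on an open set $U'\supset S$ obtained from $U$ by removing finitely many hyperplane sections. The local system $\Pi'=\Pi\otimes_\Q\Pi_W$ realizes $M\otimes W$ on $U'$ and maps onto $\Pi|_{U'}$.

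Choose a general hyperplane $T$. We can take it over $K$, since $K$-points are Zariski dense in the dual projective space. By Bertini's theorem $B'=(B\cup T)\cap U'$ has simple normal crossings. By Lemma~\ref{lem:cut}, the image of $\Gamma$ in $H_n(U,(B\cup T)\cap U;\Pi)$ lifts to a class $\Gamma'\in H_n(U',B';\Pi')$.

For a component $Y$ of $B'$, let $B_Y$ be its intersection with the union of the other components. By excision, $\partial\Gamma'$ determines classes $\Gamma_Y\in H_{n-1}(Y,B_Y;\Pi')$. The form $\eta$ restricts to zero on each $B_Y$ for dimension reasons. Stokes' theorem gives
\begin{equation}\label{stokes}
\int_\Gamma\mu=\int_{\Gamma'}\nabla\eta=\sum_Y\int_{\Gamma_Y}\eta .
\end{equation}

It remains to see that $(Y,B_Y)$ is admissible. The closure $\overline Y$ is a component of a hyperplane section of $X$. Inside its linear span it is thus a linear space, an irreducible quadric or a rational normal curve. If $\dim Y\le1$, then $B_Y$ is a finite set of $K$-points and there is nothing more to check. If $\dim Y\ge2$, then $X$ is a linear space or a quadric. Let $Y_1$ be another component of $B'$, lying in a hyperplane $T_1$. If $\overline Y\not\subset T_1$, then $Y\cap Y_1$ consists of components of $Y\cap T_1$. If $\overline Y\subset T_1$, then $X\cap T_1$ is the union of the two linear spaces $\overline Y$ and $\overline Y_1$, and these meet in a hyperplane of $\overline Y$.

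By induction, each term on the right of \eqref{stokes} lies in $\cP_{(n-1)+(w+1)}(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periods}]
Put $w=k_1+\dots+k_m$. Take a symbol $\xi_j$ of weight one for each $j$ with $k_j>0$, and let $M$ be the space of polynomials of degree at most $w$ in these symbols. It is a system for $\nabla\xi_j=1\otimes d\log(L_j/L_0)$. Each local sheet of $\widehat U$ defines a substitution $\xi_j\mapsto\log(L_j/L_0)$. These substitutions differ by shifts in $2\pi i\Z$, on which they depend polynomially with bounded degree. So their $\Q$-span $\Pi$ is finite-dimensional, and it is a realization of $M$. The cycle $\Gamma$ defines a class in $H_n(U,B;\Pi)$, and Lemma~\ref{lem:stokes} applies to $\prod_j\xi_j^{k_j}\otimes\omega$.

The last assertion is the case $w=0$. Indeed, $U$ is affine, so the regular $n$-forms span the de Rham cohomology $H^n_{\mathrm{dR}}(U,B)$.
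\end{proof}

\section{Results}
\label{sec:5}

We first translate Euler integrals into the setting of Theorem~\ref{thm:periods}. Let $f_1,\dots,f_m$ be nonzero polynomials over $K$ and put $V=\A^n\setminus\{f_1\cdots f_m=0\}$. There are four situations.
\begin{enumerate}
\item[(I)] If $n=1$, take for $X$ the rational normal curve of degree at least $\max_j\deg f_j$.
\item[(II)] If $n=2$ and all $\deg f_j\le2$, take the Veronese surface.
\item[(III)] If $f_j=\lambda_jq+\ell_j$ as in Theorem~\ref{thm:class}(b), take the closure of the paraboloid $y=q(x)$, or $\PP^n$ if $q=0$. This includes the third case of \eqref{cases}.
\item[(IV)] If $\deg f_1=2$, all other $f_j$ have degree at most one, and $s_1$ is expanded at a half-integer, take the closure of $y^2=f_1(x)$. If $f_1$ is a square, replace it by its root and use (III) instead.
\end{enumerate}
In (I) to (III) we have $f_j=L_j/L_0$ for linear forms $L_j$ on $X$, and $U=V$. In (IV) the functions $y,f_2,\dots,f_m$ have this form, $\log f_1=2\log y$, and $U$ is an unramified double cover of $V$. In all cases the hyperplanes spanned by the facets of $\Delta$ define a divisor $B$ such that $(U,B)$ is admissible. So, if $\Delta\subset V(\C)$,
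\begin{equation}\label{pointwise}
\text{the Taylor coefficients of order $k$ of \eqref{euler} lie in }\cP_{n+k}(K).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
\emph{The positive statements.} Let $z$ denote the parameters of the family, and let $\Phi(z)$ be a Taylor coefficient of order $k$. It is holomorphic in $z$. For almost every $z$ the coordinates are algebraically independent over $\Q$. Apply \eqref{pointwise} at such a point, with $K$ the algebraic closure of $\Q(z)$ in $\C$. Every element of $K$ is the value at $z$ of an algebraic function over $\Q$ that is holomorphic near $z$. So $\Phi$ agrees at $z$ with a polylogarithmic expression of weight at most $n+k$ built from such functions. This expression is holomorphic on a ball with rational centre and radius containing $z$.

There are only countably many such balls and expressions. Hence one expression agrees with $\Phi$ on a set of positive measure, and then on its whole ball.

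\smallskip
\emph{A property of polylogarithmic functions.} Call a germ \emph{virtually unipotent} if it continues along all paths in some nonempty Zariski open set, its branches span a finite-dimensional space, and a subgroup of finite index in the fundamental group acts unipotently on this space. This property is preserved by sums, derivatives, multiplication by polynomials, pullback under dominant polynomial maps, and fixing some variables at general values.

Polylogarithmic functions are virtually unipotent. To see this, pass to a finite cover on which all the algebraic functions involved are single-valued, and use the differential equation \cite[Theorem 2.1]{Gon}
\[
dG(a_1,\dots,a_w)=\sum_{i=1}^wG(a_1,\dots,\widehat{a_i},\dots,a_w)\,d\log\frac{a_{i+1}-a_i}{a_{i-1}-a_i}.
\]
Here $a_0=0$, $a_{w+1}=1$, and differences that vanish identically are omitted.

\smallskip
\emph{The converse.} Suppose that \eqref{cases} fails. After renumbering, either $n\ge2$ and $d_1\ge3$, and we put $r=1$, or $n\ge3$ and $d_1=d_2=2$, and we put $r=2$. Assume that the Taylor coefficient $\int_\Delta\log f_1\cdots\log f_r\,dx$ is polylogarithmic. Differentiating with respect to the constant terms shows that
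\[
\Psi(f_1,\dots,f_r)=\int_\Delta\frac{dx_1\cdots dx_n}{f_1\cdots f_r}
\]
is virtually unipotent. As $\cD$ is connected, this holds at every general point of $\cD$.

Take general polynomials $f=(f_1,\dots,f_r)$, not necessarily from $\cD$, and a general slice $x_i=c_i$ for $r+1<i\le n$. In this slice $\C^{r+1}$, the equations $f_1=\dots=f_r=0$ define a curve whose projective closure $C$ is smooth of positive genus. By adjunction, the residue $\varpi$ of $dx_1\cdots dx_{r+1}/(f_1\cdots f_r)$ is a nonzero holomorphic differential on $C$. Represent a class $\delta\in H_1(C;\Z)$ by a cycle in the affine part. Its iterated Leray tube $\sigma$ is a compact $(r+1)$-cycle in $\C^{r+1}\setminus\{f_1\cdots f_r=0\}$, and
\begin{equation}\label{tube}
\int_\sigma\frac{dx_1\cdots dx_{r+1}}{f_1\cdots f_r}=(2\pi i)^r\int_\delta\varpi .
\end{equation}
This holds with fixed $\sigma$ for all $(f,c)$ near the chosen point $(f^0,c^0)$.

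We may take $\sigma$ to be a sum of very small affine simplices. Triangulate $\sigma\times\prod_i[c_i^0,c_i]$ into simplices $\tau_c(\Delta)$, where each $\tau_c$ is a complex affine map depending affinely on $c$. Since the simplices are small, there are constants $\kappa_j$, depending on the simplex, such that $\kappa_j\,f_j\circ\tau_c$ has positive real part on $\Delta$. The integral of $dx_1\cdots dx_n/(f_1\cdots f_r)$ over $\tau_c(\Delta)$ is
\[
\kappa_1\cdots\kappa_r\,\det(\tau_c)\,\Psi(\kappa_1\,f_1\circ\tau_c,\dots,\kappa_r\,f_r\circ\tau_c).
\]
Either $\det\tau_c$ vanishes identically, or the argument of $\Psi$ is a dominant polynomial map of $(f,c)$. So the sum of these integrals is virtually unipotent. Differentiating it once in each $c_i$ gives \eqref{tube}. Hence $\int_\delta\varpi$ is virtually unipotent for every $\delta$.

Now fix $c$, and also $f_1$ if $r=2$, at general values. As $f_r$ varies, $C$ runs through a complete very ample linear system on $\PP^2$ or on a smooth quadric surface. These surfaces are simply connected, so the monodromy group is Zariski dense in $\operatorname{Sp}(H_1(C;\C))$ by \cite[Th\'eor\`eme 5.10]{Del}. It does not change when a hypersurface is removed from the parameter space, and all its subgroups of finite index act irreducibly. The map sending $\delta\in H_1(C;\C)$ to the germ $\int_\delta\varpi$ is nonzero and has an invariant kernel, so it is injective. Thus, for $\delta\ne0$, the branches of $\int_\delta\varpi$ span a space of dimension at least two that is irreducible under every subgroup of finite index. A unipotent group fixes a nonzero vector, which is a contradiction.
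\end{proof}

Theorem~\ref{thm:periods} makes no assumption on the position of the polar divisors. It therefore also covers domains that are bounded by the spheres or conics themselves, where the integrals may diverge.

\begin{corollary}\label{cor:chamber}
Let $f_1,\dots,f_m$ have coefficients in $K\cap\R$ and be as in one of \textup{(I)} to \textup{(IV)}. Let $R$ be a bounded connected component of $V(\R)$. There are nonzero linear forms $\alpha_1(s),\dots,\alpha_p(s)$ with nonnegative integer coefficients, not necessarily distinct, such that
\[
\prod_{l=1}^p\bigl(e^{2\pi i\alpha_l(s)}-1\bigr)\int_R|f_1|^{s_1}\cdots|f_m|^{s_m}\,dx_1\cdots dx_n
\]
extends from $\operatorname{Re}s_j>0$ to an entire function. Its Taylor coefficients of order $k$ lie in $\cP_{n+k}(K)$ at every point of $\Z^m$, and in case \textup{(IV)} at every point of $\frac12\Z\times\Z^{m-1}$.
\end{corollary}

\begin{proof}
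After changing signs we may assume that $f_j>0$ on $R$. Take an embedded resolution of $\{f_1\cdots f_m=0\}$ over $\R$. To each component $D$ of the total transform attach the form $\alpha(s)=\sum_js_j\operatorname{ord}_Df_j$. The local monodromy of $\prod_jf_j^{s_j}$ around $D$ is $e^{2\pi i\alpha(s)}$, and the closure of $R$ in the resolution is compact.

We use the standard regularization of twisted cycles along a normal crossing divisor, see \cite[Section 3.2]{AK}. It replaces $R$, multiplied by a product of factors $e^{2\pi i\alpha(s)}-1$, by a compact twisted cycle in $V(\C)$ with coefficients in $\Z[e^{\pm2\pi is_1},\dots,e^{\pm2\pi is_m}]$, and it does not change the integral for $\operatorname{Re}s_j>0$. Such a twisted cycle is an ordinary cycle on the covering of $V(\C)$ on which all $\log f_j$ are single-valued. The integral over it is entire in $s$, and Theorem~\ref{thm:periods} applies with $B=\emptyset$.
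\end{proof}

In particular, consider a line over $K$ through the expansion point on which none of the factors $e^{2\pi i\alpha_l(s)}-1$ vanishes identically. Along it, every Laurent coefficient of the integral over $R$ is an element of some $\cP_w(K)$ divided by a power of $2\pi i$.

\begin{example}
A one-loop Feynman integral in dimension $d$, with $n+1$ propagators raised to the powers $\nu_0,\dots,\nu_n$, has the parametric representation
\[
\frac{\Gamma(\nu-d/2)}{\Gamma(\nu_0)\cdots\Gamma(\nu_n)}\int_\Delta x_0^{\nu_0-1}\cdots x_n^{\nu_n-1}\,F(x)^{d/2-\nu}\,dx_1\cdots dx_n .
\]
Here $\nu=\nu_0+\dots+\nu_n$, $x_0=1-x_1-\dots-x_n$, and $F$ has degree at most two. For Euclidean kinematics with at least one scale, $F$ is positive in the interior of $\Delta$. Corollary~\ref{cor:chamber} applies to the integral over $\Delta$, whether or not masses or Gram determinants vanish. So the joint expansion in $d$ and in all the $\nu_i$, around any integer values, consists of multiple polylogarithms to every order and for any number of legs, apart from the explicit gamma and exponential factors. This extends the polylogarithmic evaluations of \cite{DM,Mork} from dimensional to analytic regularization.
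\end{example}

\end{document}
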